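\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\begin{document}

\title[Estimation of a spectral decay exponent]{Minimax estimation of the exponent of a power-law covariance spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We observe $n$ independent Gaussian vectors of dimension $p\ge n$, possibly in additive white noise. Their covariance has unknown eigenvectors, and eigenvalues $\sigma k^{-\alpha}(1+O(k^{-\beta}))$ with $\alpha>1$ and $0<\beta\le1$. We determine the minimax rates for $\alpha$ and $\sigma$, logarithmic factors included. Without noise and for large $p$, the rate for $\alpha$ is $(n\log^{2/\alpha}n)^{-\beta}$ if $\beta<1$. It is $n^{-1}$ if $\beta=1$, and this cannot be improved even for an exact power law. Noise of total variance $\tau^2$ replaces $n$ by $\min\{n,(np/\tau^4)^{1/(2\alpha)}\}$. The estimator is built on the resolvent of the Gram matrix at a scale chosen by a pilot. The lower bound rests on an expansion of the score of the Gram matrix in cycle statistics.
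\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting}
A covariance has a power-law spectrum when its $k$-th eigenvalue behaves like $\sigma k^{-\alpha}$. The exponent $\alpha$ governs the rates of functional linear regression \cite{HH07} and of kernel ridge regression \cite{CDV07}. It is also used to summarise the activity of large populations of neurons \cite{Str19}. Theory usually takes it as known, while in practice it is read from a sample. We ask how accurately this can be done.

We observe
\begin{equation}\label{eq:model}
Y_i=X_i+\tau p^{-1/2}\xi_i\in\R^p,\qquad 1\le i\le n,
\end{equation}
where $X_i\sim\mathcal N(0,\Sigma)$ and $\xi_i\sim\mathcal N(0,I_p)$ are all independent. The eigenvectors of $\Sigma$ are arbitrary and unknown. Its eigenvalues satisfy
\begin{equation}\label{eq:class}
\big|\log\lambda_k-\log(\sigma k^{-\alpha})\big|\le Lk^{-\beta},\qquad 1\le k\le p.
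\end{equation}
Condition \eqref{eq:class} is a Weyl law with a remainder, and the analogue of the Hall--Welsh condition for tail indices \cite{HW84}. The natural range is $0<\beta\le1$, since a shift of the index $k$ by one already creates a remainder of order $k^{-1}$. For instance, the Karhunen--Lo\`eve eigenvalues of fractional Brownian motion have $\alpha=2H+1$ and $\beta=1$ \cite{CK18}.

The information on $\alpha$ lies in the small eigenvalues, and this is the difficulty. Sample eigenvalues of index comparable to $n$ are distorted by a constant factor, and there are none of larger index.

\subsection{Main results and organization of the paper}
Set
\begin{equation}\label{eq:rate}
K=\min\Big\{n,\Big(\frac{np}{\tau^4}\Big)^{\frac1{2\alpha}}\Big\},
\qquad
M_n(\alpha)=\begin{cases}\min\{p,\;K(\log n)^{2/\alpha}\}&\text{if }\beta<1,\\ K&\text{if }\beta=1.\end{cases}
\end{equation}
We prove that the minimax rate is $M_n(\alpha)^{-\beta}$ for $\alpha$, and $M_n(\alpha)^{-\beta}\log n$ for $\sigma$. This holds for every $p\ge n$ and every bounded sequence of noise levels. Two special cases of the rate for $\alpha$ are
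\[
\begin{array}{l|cc}
 &\beta<1&\beta=1\\ \hline
\tau=0,\ p\ge n\log^2n&(n\log^{2/\alpha}n)^{-\beta}&n^{-1}\\
\tau=1,\ p=n&(n\log^2n)^{-\beta/\alpha}&n^{-1/\alpha}
\end{array}
\]
Thus the best rate is $n^{-1}$ rather than $n^{-1/2}$, although the eigenvectors form a nuisance parameter of arbitrarily large dimension. For $\beta<1$, an optimal estimator uses population eigenvalues of index much larger than $K$, which cannot be estimated one by one. Finally, the noise has no effect on the rate as long as $\tau^4=O(pn^{1-2\alpha})$.

Section \ref{sec:est} defines the estimator and states the two theorems. They are proved in Sections \ref{sec:upper} and \ref{sec:lower}.

\subsection{Relation to other works}
In machine learning, $\alpha$ is commonly obtained by fitting a power law to the eigenvalues of a Gram matrix \cite{SGW20,CLKZ21}. Averyanov and Celisse \cite[Section 5.4]{AC20} need such an exponent to tune an algorithm, and point out that the estimator they use has no rigorous justification. In neuroscience, Stringer et al.\ \cite{Str19} fitted the exponent by cross-validated PCA. Pospisil and Pillow \cite{PP25} argued that this method is biased and replaced it by a fit of moments. To our knowledge the optimal rate has not been determined before, even for an exact power law without noise.

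The closest theory concerns the estimation of a spectrum or of its linear functionals. Kong and Valiant \cite{KV17} estimate the moments $\Tr\Sigma^j$ by averages over cycles, and Chun, Chung and Lee \cite{CCL25} extend this to sampled features. Koltchinskii \cite{Kol24} studies $\Tr f(\Sigma)$ for smooth $f$. We need instead test functions that vary on a scale polynomially small in $n$. Averages over cycles appear in our proof too, but in the lower bound.

Our estimator inverts the Marchenko--Pastur equation by a contour integral, as in Mestre \cite{Mes08}. We establish that equation by the leave-one-out method \cite{SB95}. Dimension-free versions for more general distributions are due to Cheng and Montanari \cite{CM24} and Cheng \cite{Che26}. Proposition \ref{prop:resolvent} is a Gaussian version with no logarithmic loss, which also allows the negative shift required by the noise.

Gaining a logarithm through polynomials of degree $\log n$, and proving optimality by moment matching, is a method known from the estimation of unseen species \cite{WY19}. The analogous tail index problem for discrete distributions is studied in \cite{FN23}. When the eigenvectors are known, our question is close to the estimation of a Hurst parameter in noise \cite{GH07}. We use two devices from that literature. The first is to measure the scale parameter at the finest informative frequency \cite{BF18}. The second is to round a pilot onto a grid before it tunes a second stage. This goes back to Le Cam and is used for the Hurst parameter in \cite{Szy22}.

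\section{Estimation of the exponent}\label{sec:est}

\subsection{Presentation of the model}
Fix $\Theta=[\alpha_-,\alpha_+]\times[\sigma_-,\sigma_+]\subset(1,\infty)\times(0,\infty)$, together with $0<\beta\le1$, $L>0$ and $\tau_+>0$. For $\theta=(\alpha,\sigma)$, let $\mathcal C(\theta)$ be the set of $p\times p$ covariance matrices whose eigenvalues can be labelled so that \eqref{eq:class} holds. The dimension $p=p_n\ge n$ and the known noise level $\tau=\tau_n\in[0,\tau_+]$ are arbitrary sequences. Constants $c,C>0$ may depend on $(\Theta,\beta,L,\tau_+)$, but never on $n$, $p$ or $\tau$. All bounds are meant for large $n$.

Write
\[
\eta=\tau^2/p,\qquad\mu_k=\lambda_k+\eta,\qquad\kappa=K^{-\alpha}=\max\{n^{-\alpha},\tau^2/\sqrt{np}\}.
\]
Then
\begin{equation}\label{eq:basic}
cn^{1/\alpha_+}\le K\le n,\qquad\eta\le\kappa,\qquad p\eta^2\le n\kappa^2,\qquad\sum_k\min(\lambda_k/\kappa,1)\le Cn.
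\end{equation}
In the eigenbasis of $\Sigma$, the Gram matrix $G=(\langle Y_i,Y_j\rangle)_{i,j\le n}$ reads
\begin{equation}\label{eq:gram}
G=\sum_{k=1}^p\mu_kg_kg_k^\top,\qquad g_k\text{ independent }\mathcal N(0,I_n).
\end{equation}

\subsection{Construction of the estimator}
There are four tuning constants, fixed in Section \ref{sec:completion} in this order: a large integer $B$, a small $\varepsilon_0$, a large $D$ and a small $c_0$.

\smallskip\noindent\emph{The pilot.}
Let $\ell$ be the $\lfloor n/4\rfloor$-th largest eigenvalue of $G$. Let $\widehat s$ be the smallest element of $\{2^j:j\in\mathbb Z\}$ that is at least $D(|\ell-\tau^2|+\tau^2\sqrt{n/p})$.

\smallskip\noindent\emph{Moments at the pilot scale.}
For complex $s$, put
\begin{gather*}
u(s)=\Tr\big(G+(s-\tau^2)I\big)^{-1},\qquad v(s)=\frac{u(s)}{1+\eta u(s)},\\
\widehat N(s)=(1+\eta u(s))(n-su(s))+p\eta^2u(s)^2.
\end{gather*}
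We will see that $\widehat N(s)$ estimates $N(v(s))$, where $N(v)=\sum_k\lambda_kv/(1+\lambda_kv)$. With $\widehat v=v(\widehat s)$ and $z(s)=1-\widehat v/v(s)$, define
\[
\widehat m_j=\frac1{2\pi i}\oint_{|s-\widehat s|=\widehat s/8}\widehat N(s)\frac{z'(s)}{z(s)^{j+1}}\,ds,\qquad j\ge0.
\]
This is an estimator of $m_j=\sum_ky_k(1-y_k)^j$, where $y_k=\lambda_k\widehat v/(1+\lambda_k\widehat v)$.

\smallskip\noindent\emph{Finer scales.}
Let $F_J$ be the Fej\'er polynomial of degree $J-1$, defined by
\[
F_J(\sin^2t)=\Big(\frac{\sin Jt}{J\sin t}\Big)^2.
\]
Define $f_J$ and its coefficients $c_{J,j}$ by
\[
f_J(y)=J^2\int_0^yF_J(r)^2\,dr=\sum_{j=0}^{2J-2}c_{J,j}\,y(1-y)^j,
\]
and set
\[
\widehat S_J=\sum_{j}c_{J,j}\widehat m_j,\qquad
S_J(\theta)=\sum_{k=1}^pf_J\Big(\frac{\sigma k^{-\alpha}\widehat v}{1+\sigma k^{-\alpha}\widehat v}\Big).
\]
Let $\bar J=1$ if $\beta=1$, and $\bar J=\lceil c_0\log n\rceil$ if $\beta<1$. Let $\widehat J$ be the largest $J\le\bar J$ such that $\widehat S_J\le\varepsilon_0p$. Our estimator $\widehat\theta=(\widehat\alpha,\widehat\sigma)$ is a measurable minimiser over $\Theta$ of
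\[
\theta\mapsto|\widehat S_{\widehat J}-S_{\widehat J}(\theta)|+|\widehat S_{B\widehat J}-S_{B\widehat J}(\theta)|.
\]
If one of these steps is undefined, $\widehat\theta$ is a fixed point of $\Theta$.

\begin{theorem}\label{thm:upper}
The tuning constants can be chosen so that
\[
\lim_{T\to\infty}\limsup_{n\to\infty}\sup_{\theta\in\Theta}\sup_{\Sigma\in\mathcal C(\theta)}
\Prob_\Sigma\Big(|\widehat\alpha-\alpha|+\frac{|\widehat\sigma-\sigma|}{\log n}>T\,M_n(\alpha)^{-\beta}\Big)=0.
\]
\end{theorem}

\subsection{Optimality}
In the next statement, the infimum is over all functions of $Y_1,\dots,Y_n$.

\begin{theorem}\label{thm:lower}
Let $V\subset\Theta$ be a neighbourhood of an interior point $\theta_0$ of $\Theta$. There is $c>0$ such that
\[
\liminf_{n\to\infty}\inf_{\widetilde\alpha}\sup_{\theta\in V}\sup_{\Sigma\in\mathcal C(\theta)}
\Prob_\Sigma\big(|\widetilde\alpha-\alpha|\ge c\,M_n(\alpha)^{-\beta}\big)\ge\frac14.
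\]
The same holds for $\sigma$, with $M_n(\alpha)^{-\beta}\log n$ in place of $M_n(\alpha)^{-\beta}$. If $\beta=1$ and $K=n$ at $\theta_0$, both bounds remain true when $\Sigma$ is restricted to exact power laws $\lambda_k=\sigma k^{-\alpha}$.
\end{theorem}

The classes decrease with $\beta$. Without noise, the two theorems therefore also give the minimax rate $n^{-1}$ for every $\beta>1$. We do not determine the rate when $\beta>1$ and $K=o(n)$. Nor do we treat $p<n$, non-Gaussian data or an unknown noise level.

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

\subsection{Outline of the proof}
Let $G_k=G-\mu_kg_kg_k^\top$. For $s_0>0$, call a symmetric $n\times n$ matrix \emph{$s_0$-regular} if all its eigenvalues are at least $\tau^2-s_0/2$, and at least half of them are at most $\tau^2+s_0$.

\begin{lemma}\label{lem:pilot}
There are $c_1,C_1>0$ such that, with probability at least $1-Ce^{-cn}$,
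\[
c_1n\kappa\le|\ell-\tau^2|+\tau^2\sqrt{n/p}\le C_1n\kappa,
\]
and therefore $\widehat s\in\mathcal S:=[Dc_1n\kappa,2DC_1n\kappa]$. If $D$ is large and $s_0\in\mathcal S$, each of the matrices $G,G_1,\dots,G_p$ is $s_0$-regular with probability at least $1-Ce^{-cn}$.
\end{lemma}

\begin{proposition}\label{prop:resolvent}
For deterministic $s_0\in\mathcal S$ and $|s-s_0|\le s_0/8$,
\[
\E\Big[\big|\widehat N(s)-N(v(s))\big|\,\one_{\{G\text{ is }s_0\text{-regular}\}}\Big]\le C,
\]
where $C$ may depend on $D$.
\end{proposition}

\begin{lemma}\label{lem:moments}
Let $\Omega$ be the mean of $|\widehat N(s)-N(v(s))|$ over the circle $|s-\widehat s|=\widehat s/8$. Suppose that $\widehat s\ge2n\kappa$ and that $G$ is $\widehat s$-regular. Then $n/(8\widehat s)\le\widehat v\le2n/\widehat s$ and, for an absolute constant $C_*$,
\[
\Big|\widehat S_J-\sum_kf_J(y_k)\Big|\le C_*^J\,\Omega\qquad\text{for all }J\ge1.
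\]
\end{lemma}

Once these three statements are proved, the rest of the argument is deterministic.

We will use the following description of the resolvent. Let $\Gamma$ be $s_0$-regular and $|s-s_0|\le s_0/8$. The eigenvalues of $(\Gamma+(s-\tau^2)I)^{-1}$ are $r_i/(1+\zeta_i)$, where $r_i$ are the eigenvalues at $s=s_0$ and $\zeta_i=(s-s_0)r_i$. We have
\begin{equation}\label{eq:eig}
0<r_i\le\frac2{s_0},\qquad|\zeta_i|\le\frac14,\qquad\re\frac1{1+\zeta_i}\ge\frac45,\qquad\frac1{|1+\zeta_i|}\le\frac43.
\end{equation}
Moreover $r_i\ge1/(2s_0)$ for at least half of the indices.

\subsection{Proof of Lemma \ref{lem:pilot}}
We use two classical facts \cite{DS01,Gor85}. Let $Z$ be a standard Gaussian $a\times b$ matrix and $\Delta$ a deterministic matrix. With probability at least $1-2e^{-t^2/2}$, all $b$ singular values of $Z$ lie within $\sqrt b+t$ of $\sqrt a$. With probability at least $1-e^{-t^2/2}$, we have $\|\Delta Z\|\le\|\Delta\|_F+\|\Delta\|(\sqrt b+t)$. Each bound below holds with probability at least $1-Ce^{-cn}$.

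Let $G^0=\sum_k\lambda_kg_kg_k^\top$. The first fact gives
\[
\|G-G^0-\tau^2I\|=\eta\Big\|\sum_kg_kg_k^\top-pI\Big\|\le8\tau^2\sqrt{n/p}.
\]
Let $j=\lfloor n/4\rfloor$, and let $\ell^0$ be the $j$-th largest eigenvalue of $G^0$. By the second fact,
\[
\ell^0\le\Big\|\sum_{k\ge j}\lambda_kg_kg_k^\top\Big\|\le Cn^{1-\alpha}.
\]
Also $G^0\succeq cn^{-\alpha}\sum_{k\le n}g_kg_k^\top$. Compressing to the first $j$ coordinates and using the first fact, we get $\ell^0\ge cn^{1-\alpha}$. Hence $|\ell-\tau^2|+\tau^2\sqrt{n/p}$ is within a constant factor of $n^{1-\alpha}+\tau^2\sqrt{n/p}\asymp n\kappa$.

Next,
\[
G\succeq G_k\succeq\eta\sum_{l\ne k}g_lg_l^\top\succeq\eta(p-1-4\sqrt{np})I\succeq(\tau^2-5n\kappa)I.
\]
Since $\ell\le\tau^2+C_1n\kappa$ and $G_k\preceq G$, regularity follows if $Dc_1\ge\max(10,C_1)$. \qed

\subsection{Proof of Proposition \ref{prop:resolvent}}
Dividing $G,\lambda_k,\eta,\tau^2,s$ and $s_0$ by $s_0/n$ changes neither $\widehat N(s)$ nor $N(v(s))$. So we may assume that $s_0=n$. With $w_k=\min(\mu_k,1)$, \eqref{eq:basic} then gives
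\begin{equation}\label{eq:scaled}
\eta\le C,\qquad p\eta^2+\sum_k\min(\lambda_k,1)+\sum_kw_k^2\le Cn,\qquad\tau^2\le\sum_k\mu_k\le n^C.
\end{equation}
Let $R=(G+(s-\tau^2)I)^{-1}$ and $u=\Tr R$. For $\re x\ge0$, define
\[
h_k(x)=\frac{\mu_kx}{1+\mu_kx},\qquad\Psi(x)=n-(s-\tau^2)x-\sum_kh_k(x).
\]
The identity $1+\mu_ku=(1+\eta u)(1+\lambda_kv)$ yields
\begin{equation}\label{eq:psi}
\widehat N(s)-N(v(s))=(1+\eta u)\Psi(u).
\end{equation}
Let $\mathcal E$ and $\mathcal E_k$ be the events that $G$ and $G_k$ are regular. On $\mathcal E$, we have $\re u\ge c$ and $|u|\le C$ by \eqref{eq:eig}.

\smallskip\noindent\emph{Step 1: removing one term.}
On $\mathcal E_k$, put
\[
R_k=(G_k+(s-\tau^2)I)^{-1},\qquad t_k=\Tr R_k,\qquad q_k=g_k^\top R_kg_k.
\]
Since $G\succeq G_k$, the bounds \eqref{eq:eig} hold for both matrices. They give $\|R\|+\|R_k\|\le C/n$ and
\[
|R_kg_k|^2+|g_k^\top R_k^2g_k|\le\frac Cn\re q_k,\qquad|1+\mu_kq_k|\ge1+\mu_k\re q_k.
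\]
Given $G_k$, the variable $\re q_k$ dominates $c/n$ times a $\chi^2$ variable with $\lceil n/2\rceil$ degrees of freedom. So, conditionally on $G_k$,
\[
\E q_k=t_k,\qquad\E|q_k-t_k|^2\le C/n,\qquad\E\re q_k+\E(\re q_k)^{-1}\le C.
\]
The Sherman--Morrison formula gives
\[
Rg_k=\frac{R_kg_k}{1+\mu_kq_k},\qquad t_k-u=\frac{\mu_kg_k^\top R_k^2g_k}{1+\mu_kq_k}.
\]
Therefore, on $\mathcal E_k$,
\begin{equation}\label{eq:loo}
|t_k-u|\le\frac Cn\min(1,\mu_k\re q_k),\qquad
\mu_k^2|R^2g_k|^2\le\frac C{n^3}\min\Big(\mu_k^2\re q_k,\frac1{\re q_k}\Big).
\end{equation}
The conditional means of these two bounds are at most $Cw_k/n$ and $Cw_k^2/n^3$.

\smallskip\noindent\emph{Step 2: the variance.}
Let $\psi$ be a $C^1$ function on $\R$ that equals $1/(x+s-\tau^2)$ for $x\ge\tau^2-n/2$, with $|\psi|\le C/n$ and $|\psi'|\le C/n^2$. Put $\widetilde u=\Tr\psi(G)$ and $\bar u=\E\widetilde u$. Then $\widetilde u=u$ on $\mathcal E$ and on each $\mathcal E_k$. Since $|\widetilde u|\le C$, we get $\re\bar u\ge c$ and $|\bar u|\le C$.

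The gradient of $\widetilde u$ in $g_k$ is $2\mu_k\psi'(G)g_k$, and $\psi'(G)=-R^2$ on $\mathcal E_k$. The Gaussian Poincar\'e inequality, \eqref{eq:loo} and \eqref{eq:scaled} give
\begin{equation}\label{eq:var}
\E|\widetilde u-\bar u|^2\le\frac C{n^3}\sum_k\big(w_k^2+\mu_k^2\,\Prob(\mathcal E_k^c)\big)\le\frac C{n^2}.
\end{equation}

\smallskip\noindent\emph{Step 3: the mean.}
On $\mathcal E$ we have $\sum_k\mu_kg_k^\top Rg_k=n-(s-\tau^2)u$. Take expectations on $\mathcal E$, and replace $\mathcal E$ by $\mathcal E_k$ in the $k$-th term. By the Cauchy--Schwarz inequality, this replacement costs at most $C\mu_ke^{-cn}$. Thus
\[
n-(s-\tau^2)\bar u=\sum_k\E\big[h_k(q_k)\one_{\mathcal E_k}\big]+o(1).
\]
We expand
\[
h_k(q_k)-h_k(\bar u)=\frac{\mu_k(q_k-\bar u)}{(1+\mu_k\bar u)^2}-\frac{\mu_k^2(q_k-\bar u)^2}{(1+\mu_k\bar u)^2(1+\mu_kq_k)}.
\]
Here $|\mu_k/(1+\mu_k\bar u)|\le Cw_k$, and each factor of the denominators has modulus at least one. Steps 1 and 2 give
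\[
\big|\E[(q_k-\bar u)\one_{\mathcal E_k}]\big|\le Cw_k/n+Ce^{-cn},\qquad\E\big[|q_k-\bar u|^2\one_{\mathcal E_k}\big]\le C/n.
\]
Hence $|\Psi(\bar u)|\le C\sum_k(w_k^2/n+w_ke^{-cn})+o(1)\le C$.

\smallskip\noindent\emph{Step 4.}
Fix $x$ in the convex set $\{\re x\ge c,\ |x|\le C\}$, and put $e(\mu)=\mu/(1+\mu x)^2$. Then $\Psi'(x)=-s+\sum_k(\eta-e(\mu_k))$. We have $|\eta-e(\eta)|\le C\eta^2$ and $|e'(\mu)|\le C/(1+\mu)^2$ for $\mu\ge0$. Therefore
\[
|\Psi'(x)|\le Cn+Cp\eta^2+C\sum_k\min(\lambda_k,1)\le Cn.
\]
On $\mathcal E$, this gives $|\Psi(u)|\le C+Cn|\widetilde u-\bar u|$. We conclude by \eqref{eq:psi} and \eqref{eq:var}. \qed

\subsection{Proof of Lemma \ref{lem:moments}}
All constants in this proof are absolute. Use \eqref{eq:eig} with $\Gamma=G$ and $s_0=\widehat s$, and let $u_0=u(s_0)$. Then $n/(4s_0)\le u_0\le2n/s_0$ and $\eta u_0\le1$, which gives the bounds on $\widehat v$. On the disc $|s-s_0|\le s_0/8$,
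\[
z(s)=\frac{u(s)-u_0}{(1+\eta u_0)u(s)},\qquad u(s)-u_0=-(s-s_0)\sum_i\frac{r_i^2}{1+\zeta_i}.
\]
We have $\frac45u_0\le|u(s)|\le\frac43u_0$ and $|u(s)-u_0|\le u_0/3$. The real part of the last sum is at least $\frac45u_0^2/n$. So the only zero of $z$ in the disc is a simple zero at $s_0$. On the boundary circle, $1/110\le|z|\le1/2$ and $|z'|\le C/s_0$.

A direct computation gives
\[
N(v(s))=\sum_k\frac{y_k}{1-z(s)(1-y_k)}=\sum_{j\ge0}m_jz(s)^j.
\]
Replacing $\widehat N(s)$ by $N(v(s))$ in the definition of $\widehat m_j$ therefore yields exactly $m_j$. Hence $|\widehat m_j-m_j|\le C^{j+1}\Omega$.

The polynomial $f_J(y)/y$ has degree $2J-2$ and is bounded by $J^2$ on $[0,1]$. By Bernstein's growth inequality it is bounded by $C^J$ on $|1-y|\le1$. Thus $|c_{J,j}|\le C^J$, and the lemma follows. \qed

\subsection{Completion of the proof}\label{sec:completion}
\emph{Step 1: the test functions.}
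For $0<y\le1$, we have
\begin{equation}\label{eq:fejer}
0\le F_J(y)\le\min\{1,(J^2y)^{-1}\},\qquad F_J(y)\ge\tfrac1{10}\quad\text{if }J^2y\le2.
\end{equation}
The last bound holds because $J\sin t\le\sqrt2$ implies $Jt\le\pi/\sqrt2$ on $[0,\pi/2]$.

Put $\varphi_J(x)=f_J(y)$ with $y=x/(J^2+x)$. Then $\omega_J(x):=x\varphi_J'(x)=J^2y(1-y)F_J(y)^2$. By \eqref{eq:fejer}, with absolute constants,
\begin{equation}\label{eq:omega}
0\le\omega_J(x)\le\min(x,1/x),\qquad\omega_J(x)\ge cx\ \text{ for }x\le1,\qquad\varphi_J(x)\asymp\min(x,1).
\end{equation}
Let $k_J(\theta)=(\sigma J^2\widehat v)^{1/\alpha}$, so that $S_J(\theta)=\sum_{k\le p}\varphi_J((k_J(\theta)/k)^\alpha)$. If $k_J(\theta)<1$, then $S_J(\theta)\le C$. Otherwise
\begin{equation}\label{eq:size}
S_J(\theta)\asymp\min(k_J(\theta),p),
\end{equation}
with constants depending only on $\alpha_\pm$.

From now on $\theta$ is the true parameter, and $k_J=k_J(\theta)$. If $k_J\ge1$, then \eqref{eq:class} and \eqref{eq:omega} give
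\begin{equation}\label{eq:bias}
\Big|\sum_kf_J(y_k)-S_J(\theta)\Big|\le C\sum_kk^{-\beta}\min\Big(\frac k{k_J},\frac{k_J}k\Big)^\alpha\le Ck_J^{1-\beta}.
\end{equation}

\smallskip\noindent\emph{Step 2: the selected scale.}
Fix $T\ge1$. We work on the event that $\widehat s\in\mathcal S$, that $G$ is $\widehat s$-regular, and that $\Omega\le T$. The interval $\mathcal S$ contains a bounded number of powers of two. By Lemma \ref{lem:pilot}, Proposition \ref{prop:resolvent} and Markov's inequality, this event has probability at least $1-C/T-o(1)$, uniformly in $\theta$ and $\Sigma$.

On this event $k_J\asymp KJ^{2/\alpha}$, with constants depending on $D$. Moreover $k_1\le CD^{-1/\alpha_+}p$, with $C$ independent of $D$. For $\beta<1$, choose $c_0$ so that $C_*^{B\bar J}\le n^{(1-\beta)/(2\alpha_+)}$ for large $n$. For every $\beta$, Lemma \ref{lem:moments}, \eqref{eq:bias} and \eqref{eq:basic} then give
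\begin{equation}\label{eq:error}
|\widehat S_J-S_J(\theta)|\le C'T\,k_J^{1-\beta},\qquad J\le B\bar J.
\end{equation}
Here and below, $C'$ may depend on the tuning constants.

Since $cK\le k_J\le C'p\log^2n$, the right side of \eqref{eq:error} is $o(\min(k_J,p))$. So $\widehat S_J\asymp\min(k_J,p)$, with constants depending only on $\alpha_\pm$. If $D$ is large in terms of $\varepsilon_0$, then $\widehat S_1\le\varepsilon_0p$ and $\widehat J$ is well defined.

Put $k_*=k_{\widehat J}$. For small $\varepsilon_0$ we have $k_*\le C\varepsilon_0p$. Either $\widehat J=\bar J$, or $4k_*\ge k_{\widehat J+1}\ge c\varepsilon_0p$. In both cases $k_*\asymp M_n(\alpha)$.

\smallskip\noindent\emph{Step 3: inversion.}
By the definition of $\widehat\theta$ and \eqref{eq:error},
\begin{equation}\label{eq:close}
|S_{b\widehat J}(\widehat\theta)-S_{b\widehat J}(\theta)|\le C'T\,k_*^{1-\beta},\qquad b\in\{1,B\}.
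\end{equation}
In this step, $c$ and $C$ depend only on $\alpha_\pm$. Take $b=1$ and use \eqref{eq:size}. For small $\varepsilon_0$, we get $c\le k_{\widehat J}(\widehat\theta)/k_*\le C$. Define
\[
\delta=\widehat\alpha-\alpha,\qquad a=\log(\widehat\sigma k_*^{-\widehat\alpha})-\log(\sigma k_*^{-\alpha}).
\]
Since $e^a=(k_{\widehat J}(\widehat\theta)/k_*)^{\widehat\alpha}$, we have $|a|\le C$.

For $0\le t\le1$, let $\alpha_t=\alpha+t\delta$ and $k_{b,t}=k_*(b^2e^{ta})^{1/\alpha_t}$. Interpolating linearly in $(\alpha,\log\sigma)$ gives
\begin{gather*}
S_{b\widehat J}(\widehat\theta)-S_{b\widehat J}(\theta)=\sum_{k\le p}W_{b,k}\big(a-\delta\log(k/k_*)\big),\\
W_{b,k}=\int_0^1\omega_{b\widehat J}\big((k_{b,t}/k)^{\alpha_t}\big)\,dt\ge0.
\end{gather*}
If $\varepsilon_0$ is small in terms of $B$, then $k_{b,t}\le p/2$. For each $t$, \eqref{eq:omega} then gives
\[
\sum_{k\le p}\omega_{b\widehat J}\big((k_{b,t}/k)^{\alpha_t}\big)\ge ck_{b,t},\qquad
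\sum_{k\le p}\omega_{b\widehat J}\big((k_{b,t}/k)^{\alpha_t}\big)\Big|\log\frac k{k_{b,t}}\Big|\le Ck_{b,t}.
\]
So $\sum_kW_{b,k}\ge ck_*$. Let $l_b$ be the mean of $\log(k/k_*)$ under the weights $W_{b,k}$. It lies within $C$ of a weighted mean over $t$ of $(2\log b+ta)/\alpha_t$. Hence $|l_1|\le C$ and $l_B\ge(2/\alpha_+)\log B-C$.

We choose $B$ so that $l_B-l_1\ge1$. By \eqref{eq:close}, $|a-\delta l_b|\le C'Tk_*^{-\beta}$ for both values of $b$. Therefore $|\delta|+|a|\le C'Tk_*^{-\beta}$. Since $\log(\widehat\sigma/\sigma)=a+\delta\log k_*$ and $k_*\asymp M_n(\alpha)$, the theorem is proved. \qed

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

\subsection{Outline of the proof}
Write $\theta_0=(\alpha,\sigma)$ and $\lambda_k=\sigma k^{-\alpha}$. For a pivot $k_*\asymp M_n(\alpha)$ and a small $\varepsilon>0$, set
\begin{equation}\label{eq:alt}
\delta=\varepsilon k_*^{-\beta},\qquad\theta'=(\alpha',\sigma')=(\alpha+\delta,\sigma k_*^\delta).
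\end{equation}
Thus $\sigma'k^{-\alpha'}=\lambda_k(k_*/k)^\delta$. Since $\delta\log n\to0$, we have $\theta'\in V$, $M_n(\alpha')\asymp M_n(\alpha)$ and $\sigma'-\sigma\asymp\delta\log n$.

Draw the eigenvectors of $\Sigma$ from the Haar measure. The law of the $p\times n$ data matrix is then invariant under rotations of $\R^p$, so its conditional law given $G$ does not depend on the spectrum. Let $P_\mu$ be the law of \eqref{eq:gram}, and let $\|\cdot\|_1$ be the total variation norm. By Le Cam's two-point method, it suffices to find $\lambda'$ satisfying \eqref{eq:class} with parameter $\theta'$ and such that
\begin{equation}\label{eq:goal}
\|P_{\lambda+\eta}-P_{\lambda'+\eta}\|_1\le1.
\end{equation}

We reach $\lambda'$ along a path of spectra. Proposition \ref{prop:path} shows that only the first $O(\log n)$ moments of the small eigenvalues matter along such a path. Lemma \ref{lem:poly} allows us to keep these moments nearly fixed without leaving the class. Lemma \ref{lem:far} handles the eigenvalues of very large index.

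\subsection{Key lemmas}
Let $A_k=g_kg_k^\top-I$. For a tuple $a=(a_1,\dots,a_j)$ of distinct indices, let $Z_a=\Tr(A_{a_1}\cdots A_{a_j})$.

\begin{lemma}\label{lem:wick}
Let $a$ and $a'$ be tuples of $j$ distinct indices. Then $\E Z_aZ_{a'}\ge0$, and this expectation vanishes unless $a'$ is a permutation of $a$. Moreover,
\[
\sum_{a'}\E Z_aZ_{a'}\le2j\,n(n+2)\cdots(n+2j-2).
\]
\end{lemma}

\begin{proof}
The $A_k$ are independent and centred, which gives the vanishing. Their entries satisfy
\[
\E(A_k)_{xy}(A_k)_{x'y'}=\one_{\{x=x',\,y=y'\}}+\one_{\{x=y',\,y=x'\}}.
\]
Consider the two pairings $\rho_0=\{\{1,2\},\dots,\{2j-1,2j\}\}$ and $\rho=\{\{2,3\},\dots,\{2j,1\}\}$. For a pairing $\rho'$, let $\nu(\rho')$ count the $x\in\{1,\dots,n\}^{2j}$ that are constant on the pairs of $\rho$ and on those of $\rho'$. Let $\mathcal H$ be the group of the $2^jj!$ permutations that preserve $\rho_0$.

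Expanding the traces, each nonzero $\E Z_aZ_{a'}$ is a sum of $2^j$ terms $\nu(h\rho)$, and
\[
\sum_{a'}\E Z_aZ_{a'}=\sum_{h\in\mathcal H}\nu(h\rho).
\]
The union of $\rho_0$ and $\rho$ is a single cycle. So an element of $\mathcal H$ that preserves $\rho$ is determined by the image of $1$, and there are at most $2j$ such elements. The sum is therefore at most $2j\sum_{\rho'}\nu(\rho')$. By Wick's formula, $\sum_{\rho'}\nu(\rho')=\E|g_1|^{2j}=n(n+2)\cdots(n+2j-2)$.
\end{proof}

\begin{proposition}\label{prop:path}
Let $(\mu(t))_{0\le t\le1}$ be a piecewise $C^1$ path in $(0,\infty)^p$. Let $\mathcal B$ be a set of $m$ indices, $\mathcal I$ an interval of length $d$, and $1\le J\le\min(m,n)/2$. Suppose that, for all $t$:
\begin{enumerate}
\item $\mu_k(t)\in\mathcal I$ whenever $k\in\mathcal B$ or $\dot\mu_k(t)\ne0$;
\item $\mu_k(t)\ge b$ for $k\in\mathcal B$, where $b>0$ satisfies $(d/b)\sqrt{n/m}\le1/4$.
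\end{enumerate}
Let $\mathfrak m(t)$ be the supremum of $|\sum_k\dot\mu_k(t)P(\mu_k(t))|$ over the polynomials $P$ of degree less than $J$ with $|P|\le1$ on $\mathcal I$. Then
\[
\|P_{\mu(1)}-P_{\mu(0)}\|_1\le\int_0^1\Big(\frac{2\mathfrak m(t)}d+2^{-J}\sqrt{(J+1)n}\sum_k\frac{|\dot\mu_k(t)|}{\mu_k(t)}\Big)dt.
\]
\end{proposition}

\begin{proof}
We construct a variable of small variance that has the same projection on $G$ as the score. Fix a matrix $\Gamma\succeq0$, and put $T(x)=2\Gamma(I+2x\Gamma)^{-1}$. The Laplace transform
\[
\mathcal L_t=\E e^{-\Tr\Gamma G}=\prod_k\det(I+2\mu_k(t)\Gamma)^{-1/2}
\]
satisfies $\dot{\mathcal L}_t=-\frac12\mathcal L_t\sum_k\dot\mu_k\Tr T(\mu_k)$.

Under the tilted law $\mathcal L_t^{-1}e^{-\Tr\Gamma G}d\Prob$, the $g_k$ are independent with covariances $(I+2\mu_k\Gamma)^{-1}$. So $A_k$ has mean $-\mu_kT(\mu_k)$. For distinct indices, this gives
\begin{equation}\label{eq:tilt}
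\E\Big[e^{-\Tr\Gamma G}\frac{Z_{(a_1,\dots,a_j)}}{\mu_{a_1}\cdots\mu_{a_j}}\Big]=(-1)^j\mathcal L_t\Tr\big(T(\mu_{a_1})\cdots T(\mu_{a_j})\big).
\end{equation}

Fix a tuple $a$ of $J$ distinct elements of $\mathcal B$, and let $\pi_j(x)=\prod_{i\le j}(x-\mu_{a_i})$. Iterating the identity $T(x)=T(y)-(x-y)T(y)T(x)$ gives Newton's formula
\begin{align*}
-T(x)={}&\sum_{j=1}^J(-1)^j\pi_{j-1}(x)\,T(\mu_{a_1})\cdots T(\mu_{a_j})\\
&+(-1)^{J+1}\pi_J(x)\,T(\mu_{a_1})\cdots T(\mu_{a_J})T(x).
\end{align*}
Note that $\pi_J(\mu_k)=0$ if $k$ is one of the $a_i$. Let $\Xi_t$ be the average, over all such tuples $a$, of
\begin{equation}\label{eq:score}
\frac12\sum_{j=1}^J\frac{\sum_k\dot\mu_k\pi_{j-1}(\mu_k)}{\mu_{a_1}\cdots\mu_{a_j}}Z_{(a_1,\dots,a_j)}
+\frac12\sum_{k\notin a}\frac{\dot\mu_k}{\mu_k}\frac{\pi_J(\mu_k)}{\mu_{a_1}\cdots\mu_{a_J}}Z_{(a_1,\dots,a_J,k)}.
\end{equation}
It does not depend on $\Gamma$, and \eqref{eq:tilt} shows that $\dot{\mathcal L}_t=\E[\Xi_te^{-\Tr\Gamma G}]$. A finite signed measure on the positive semidefinite cone is determined by its Laplace transform. Hence
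\[
P_{\mu(1)}-P_{\mu(0)}=\int_0^1\E\big[\Xi_t\one_{\{G(t)\in\,\cdot\,\}}\big]\,dt,
\]
and the norm of this measure is at most $\int_0^1\|\Xi_t\|_{L^2}\,dt$.

There are at least $(m/2)^j$ tuples of $j\le J$ distinct elements of $\mathcal B$. For $j\le J+1$, the bound of Lemma \ref{lem:wick} is at most $2j(2n)^j$. So an average of the $Z_{(a_1,\dots,a_j)}$, with coefficients of modulus at most one, has $L^2$ norm at most $\sqrt{2j}\,(4n/m)^{j/2}$.

In the $j$-th term of \eqref{eq:score}, the coefficients are bounded by $\mathfrak md^{j-1}/(2b^j)$. The average of this term therefore has norm at most $j2^{-j}\mathfrak m/d$. Likewise, for fixed $k$, the average of the last term has norm at most
\[
\frac{|\dot\mu_k|}{2\mu_k}\Big(\frac db\Big)^J\sqrt{4(J+1)n}\,\Big(\frac{4n}m\Big)^{J/2}\le2^{-J}\sqrt{(J+1)n}\,\frac{|\dot\mu_k|}{\mu_k}.
\]
Summing over $j$ and $k$ completes the proof.
\end{proof}

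\begin{lemma}\label{lem:poly}
Let $J\asymp\log n$ and $K_0\ge n^c$ be integers, and let $k_*=K_0J^{2/\alpha}$. Suppose that $x_k=(k_*/k)^\alpha(1+O(n^{-c}))$ uniformly for $K_0<k\le32k_*$. Then, for large $n$ and every polynomial $P$ of degree less than $J$,
\[
\sum_{K_0<k\le32k_*}k^{-\beta}x_k|P(x_k)|\ge c'k_*^{1-\beta}\max_{[0,2]}|P|,
\]
where $c'>0$ depends only on $\alpha$.
\end{lemma}

\begin{proof}
Let $Q(x)=P(x)F_J(x/J^2)$ and $\|Q\|=\max_{[0,J^2]}|Q|$. By \eqref{eq:fejer}, $\|Q\|\ge\frac1{10}\max_{[0,2]}|P|$, and $|P(x)|\ge x|Q(x)|$ on $[0,J^2]$.

The degree of $Q$ is less than $2J$. Markov's inequality for polynomials gives $|Q'|\le8\|Q\|$ on $[0,J^2]$. So $|Q|\ge\|Q\|/2$ on a subinterval of length $1/16$. Write the right half of this subinterval as $[x,x+1/32]$. Then $1/32\le x\le J^2-1/32$.

Consider the indices $k$ for which $(k_*/k)^\alpha$ lies in the middle third of $[x,x+1/32]$. They belong to $(K_0,32k_*]$, and there are at least $c'k_*x^{-1-1/\alpha}$ of them. Since $J^2n^{-c}\to0$, they satisfy $x_k\in[x,x+1/32]$. Each contributes at least $(32k_*)^{-\beta}x^2\|Q\|/2$ to the sum. The claim follows because $x^{1-1/\alpha}\ge1/32$.
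\end{proof}

\begin{lemma}\label{lem:far}
Suppose that $p\ge4n$, and that $\mu_k=\mu_k'\ge b>0$ for all $k\le4n$. Then
\[
\|P_\mu-P_{\mu'}\|_1\le\frac{n^2}b\sum_k|\mu_k-\mu_k'|.
\]
\end{lemma}

\begin{proof}
The $4n\times n$ matrix $X$ with rows $\sqrt{\mu_k}\,g_k^\top$ can be written as $\sqrt b\,Z+X'$, where $Z$ is standard Gaussian and independent of $X'$. Given $X'$, choose an orthogonal projection $\Pi$ of rank $3n$ with $\Pi X'=0$. Then
\[
X^\top X=bW+X^\top(I-\Pi)X,\qquad W=Z^\top\Pi Z.
\]
The matrix $W$ is Wishart with $3n$ degrees of freedom, and it is independent of the second term.

The density of $W$ is proportional to $\det(W)^{n-1/2}e^{-\Tr W/2}$ on the positive definite cone. Extended by zero, it is $C^1$ on the space of symmetric matrices. Since $\E\Tr W^{-1}=n/(2n-1)$, its derivative in a direction $H$ has $L^1$ norm at most
\[
\|H\|\big((n-\tfrac12)\E\Tr W^{-1}+\tfrac n2\big)=n\|H\|.
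\]
So a shift by $H$ changes the law of $bW$ by at most $n\|H\|/b$. Condition on everything except $W$, and take $H=\sum_k(\mu_k-\mu_k')g_kg_k^\top$. We conclude with $\E\|H\|\le n\sum_k|\mu_k-\mu_k'|$.
\end{proof}

\subsection{Conclusion}
Let $\gamma=2+(2+\alpha)/(\alpha-1)$. For a large constant $C_0$, chosen in Step 2, put
\[
K_0=\lceil C_0K\rceil,\qquad K_1=\lceil n^\gamma\rceil,\qquad J=\lceil(\gamma+2)\log_2n\rceil.
\]
Let $k_*=K_0J^{2/\alpha}$ if $\beta<1$, and $k_*=K_0$ if $\beta=1$. We take $\varepsilon\le\beta L/2$. Writing $\log_+=\max(\log,0)$, we have for any pivot
\begin{equation}\label{eq:slack}
\delta\log_+(k_*/k)\le\delta\beta^{-1}(k_*/k)^\beta\le\tfrac L2k^{-\beta}.
\end{equation}

If $p\le32k_*$, then $p\asymp M_n(\alpha)$. In this case we use the pivot $p$ in \eqref{eq:alt} and take $\lambda'=\lambda$. By \eqref{eq:slack}, $\lambda$ itself satisfies \eqref{eq:class} with parameter $\theta'$, and \eqref{eq:goal} is trivial. We now assume that $p>32k_*$, so that $k_*\asymp M_n(\alpha)$.

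\smallskip\noindent\emph{Step 1: the path.}
Let $\mathcal K=\{K_0<k\le\min(p,K_1)\}$. Starting from $\lambda$, we move only the eigenvalues with index in $\mathcal K$, according to
\[
\frac d{dt}\log\lambda_k(t)=-\delta\log_+(k/k_*)+e_k(t),\qquad|e_k(t)|\le\tfrac L2k^{-\beta}.
\]
The piecewise constant controls $e_k$ are chosen in Step 3. Whatever they are, $\lambda_k(t)=\lambda_k(1+O(n^{-c}))$ uniformly in $k$ and $t$.

Set $\lambda_k'=\lambda_k(1)$ for $k\le K_1$, and $\lambda_k'=\sigma'k^{-\alpha'}$ for $k>K_1$. By \eqref{eq:slack}, $\lambda'$ satisfies \eqref{eq:class} with parameter $\theta'$. If $p>K_1$, Lemma \ref{lem:far} gives
\[
\|P_{\lambda(1)+\eta}-P_{\lambda'+\eta}\|_1\le Cn^{2+\alpha}K_1^{1-\alpha}\to0.
\]

\smallskip\noindent\emph{Step 2: applying Proposition \ref{prop:path}.}
Let $\mu(t)=\lambda(t)+\eta$, $d=2\sigma K_0^{-\alpha}$ and $\mathcal I=[\eta,\eta+d]$. Then $\mu_k(t)\in\mathcal I$ for all $k>K_0$.

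If $K=n$, take $\mathcal B=\{K_0<k\le2K_0\}$ and $b=2^{-\alpha-2}d$. Then
\[
(d/b)\sqrt{n/m}\le2^{\alpha+2}C_0^{-1/2}.
\]
If $K<n$, take $\mathcal B=\{K_0<k\le p\}$ and $b=\eta=\kappa\sqrt{n/p}$. Then $m\ge p/2$ and $d\le2\sigma C_0^{-\alpha}\kappa$, so
\[
(d/b)\sqrt{n/m}\le3\sigma C_0^{-\alpha}.
\]
Fix $C_0$ so that both bounds are at most $1/4$. We have $\sum_k|\dot\mu_k|/\mu_k\le K_1$ and $2^{-J}\le n^{-\gamma-2}$. Proposition \ref{prop:path} and Step 1 therefore give
\begin{equation}\label{eq:final}
\|P_{\lambda+\eta}-P_{\lambda'+\eta}\|_1\le\frac2d\sup_t\mathfrak m(t)+o(1).
\end{equation}

\smallskip\noindent\emph{Step 3: the controls.}
If $\beta=1$, take $e_k=0$. Then
\[
\mathfrak m(t)\le2\delta\sum_{k>K_0}\lambda_k\log(k/K_0)\le C\delta K_0d=C\varepsilon d,
\]
and \eqref{eq:goal} holds for small $\varepsilon$.

Now let $\beta<1$. Given the current spectrum $\lambda(t)$, put $x_k=J^2\lambda_k(t)/(\sigma K_0^{-\alpha})$. These numbers satisfy the assumption of Lemma \ref{lem:poly}. We claim that there are $e_k$ with $|e_k|\le\frac L2k^{-\beta}$ such that
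\begin{equation}\label{eq:match}
\sum_{k\in\mathcal K}e_kx_kP(x_k)=\delta\sum_{k\in\mathcal K}\log_+(k/k_*)\,x_kP(x_k)\qquad\text{whenever }\deg P<J.
\end{equation}
As $(e_k)$ varies, the linear forms in $P$ on the left fill a compact convex set. Its support function is $\frac L2\sum_{k\in\mathcal K}k^{-\beta}x_k|P(x_k)|$. By Lemma \ref{lem:poly}, this is at least $\frac L2c'k_*^{1-\beta}\max_{[0,2]}|P|$.

For $k>k_*$ we have $x_k\le2(k_*/k)^\alpha\le2$. So the right side of \eqref{eq:match} is at most
\[
C\delta k_*\max_{[0,2]}|P|=C\varepsilon k_*^{1-\beta}\max_{[0,2]}|P|.
\]
For small $\varepsilon$, the claim follows from the separation theorem for convex sets.

Divide $[0,1]$ into equal steps. On each step, use the controls given by \eqref{eq:match} at its left endpoint. Then $\mathfrak m$ vanishes at each left endpoint. For fixed $n$ and $p$, the quantity $\mathfrak m$ is a uniformly continuous function of the spectrum and of the controls, which range over a compact set. With enough steps, we obtain $\sup_t\mathfrak m(t)\le d/n$. Now \eqref{eq:goal} follows from \eqref{eq:final}.

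\smallskip\noindent\emph{Step 4: exact power laws.}
Suppose that $\beta=1$ and $K=n$. The pivot is $K_0$ or $p$, so $k_*\ge n$, and $\lambda_k'=\sigma'k^{-\alpha'}$ already holds for $k>k_*$. Replace $\lambda_k'=\lambda_k$ by $\lambda_k(k_*/k)^\delta$ for $k\le k_*$. The new spectrum is an exact power law with parameter $\theta'$.

For a common eigenbasis, the Kullback--Leibler divergence between the laws of the sample before and after this replacement is at most
\[
Cn\sum_{k\le k_*}\delta^2\log^2(k_*/k)\le Cnk_*\delta^2\le C\varepsilon^2.
\]
By Pinsker's inequality, the distance in \eqref{eq:goal} grows by at most $C\varepsilon$. So \eqref{eq:goal} still holds for small $\varepsilon$, and the proof is complete. \qed

\begin{thebibliography}{CLKZ21}
\bibitem[AC20]{AC20} Y. Averyanov and A. Celisse. Early stopping and polynomial smoothing in regression with reproducing kernels. arXiv:2007.06827.
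\bibitem[BF18]{BF18} A. Brouste and M. Fukasawa. Local asymptotic normality property for fractional Gaussian noise under high-frequency observations. \emph{Ann. Statist.} 46, 2018.
\bibitem[CCL25]{CCL25} C. Chun, S. Chung and D. D. Lee. Estimating the spectral moments of the kernel integral operator from finite sample matrices. \emph{AISTATS}, 2025. arXiv:2410.17998.
\bibitem[CDV07]{CDV07} A. Caponnetto and E. De Vito. Optimal rates for the regularized least-squares algorithm. \emph{Found. Comput. Math.} 7, 2007.
\bibitem[Che26]{Che26} C. Cheng. Dimension-free spectral laws and the risk of spectral filters. arXiv:2611.21254.
\bibitem[CK18]{CK18} P. Chigansky and M. Kleptsyna. Exact asymptotics in eigenproblems for fractional Brownian covariance operators. \emph{Stochastic Process. Appl.} 128, 2018.
\bibitem[CLKZ21]{CLKZ21} H. Cui, B. Loureiro, F. Krzakala and L. Zdeborov\'a. Generalization error rates in kernel regression: the crossover from the noiseless to noisy regime. arXiv:2105.15004.
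\bibitem[CM24]{CM24} C. Cheng and A. Montanari. Dimension free ridge regression. \emph{Ann. Statist.} 52, 2024.
\bibitem[DS01]{DS01} K. R. Davidson and S. J. Szarek. Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces}, vol.~I, 2001.
\bibitem[FN23]{FN23} S. Favaro and Z. Naulet. Near-optimal estimation of the unseen under regularly varying tail populations. \emph{Bernoulli} 29, 2023.
\bibitem[GH07]{GH07} A. Gloter and M. Hoffmann. Estimation of the Hurst parameter from discrete noisy data. \emph{Ann. Statist.} 35, 2007.
\bibitem[Gor85]{Gor85} Y. Gordon. Some inequalities for Gaussian processes and applications. \emph{Israel J. Math.} 50, 1985.
\bibitem[HH07]{HH07} P. Hall and J. L. Horowitz. Methodology and convergence rates for functional linear regression. \emph{Ann. Statist.} 35, 2007.
\bibitem[HW84]{HW84} P. Hall and A. H. Welsh. Best attainable rates of convergence for estimates of parameters of regular variation. \emph{Ann. Statist.} 12, 1984.
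\bibitem[Kol24]{Kol24} V. Koltchinskii. Estimation of trace functionals and spectral measures of covariance operators in Gaussian models. arXiv:2402.11321.
\bibitem[KV17]{KV17} W. Kong and G. Valiant. Spectrum estimation from samples. \emph{Ann. Statist.} 45, 2017.
\bibitem[Mes08]{Mes08} X. Mestre. Improved estimation of eigenvalues and eigenvectors of covariance matrices using their sample estimates. \emph{IEEE Trans. Inform. Theory} 54, 2008.
\bibitem[PP25]{PP25} D. A. Pospisil and J. W. Pillow. Revisiting the high-dimensional geometry of population responses in the visual cortex. \emph{Proc. Natl. Acad. Sci. USA} 122, 2025.
\bibitem[SB95]{SB95} J. W. Silverstein and Z. D. Bai. On the empirical distribution of eigenvalues of a class of large dimensional random matrices. \emph{J. Multivariate Anal.} 54, 1995.
\bibitem[SGW20]{SGW20} S. Spigler, M. Geiger and M. Wyart. Asymptotic learning curves of kernel methods: empirical data versus teacher--student paradigm. \emph{J. Stat. Mech.}, 2020. arXiv:1905.10843.
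\bibitem[Str19]{Str19} C. Stringer, M. Pachitariu, N. Steinmetz, M. Carandini and K. D. Harris. High-dimensional geometry of population responses in visual cortex. \emph{Nature} 571, 2019.
\bibitem[Szy22]{Szy22} G. Szymanski. Optimal estimation of the rough Hurst parameter in additive noise. arXiv preprint, 2022.
\bibitem[WY19]{WY19} Y. Wu and P. Yang. Chebyshev polynomials, moment matching, and optimal estimation of the unseen. \emph{Ann. Statist.} 47, 2019.
\end{thebibliography}

\end{document}
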